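\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Serve}{Serve}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Fast On-line Matchings\\ and Explicit Nonblocking Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Feldman, Friedman and Pippenger, Hall's condition is enough to
serve clients that come and go forever, with constant load and without
reassignments. Their strategy needs exponential time. Bauwens and Zimand asked
whether a fast strategy with logarithmic load always exists. They noted that
this would give explicit nonblocking networks of constant depth whose size is
optimal up to a polylogarithmic factor and whose paths are found in
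polylogarithmic time. We construct such networks unconditionally. The question
itself gets a negative answer, even for polynomial-time strategies, under a
quasipolynomial hardness hypothesis for planted bicliques. A negative answer
needs some hypothesis: we prove that the answer is positive if
$\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{The Feldman--Friedman--Pippenger Theorem}

We begin with a game and a classical result about it. Let $G$ be a bipartite
graph with left side $L$ of size $N$, right side $R$, and left degree at most
$D$. We write $\Gamma(S)$ for the set of neighbors of $S\subset L$; logarithms
are binary. The graph satisfies \emph{Hall's condition up to $K$} if
$\#\Gamma(S)\ge\#S$ whenever $\#S\le K$.

An adversary switches left vertices on (a \emph{request}) and off (a
\emph{retraction}), keeping at most $K$ of them on at any moment. When a vertex
is switched on, we must name one of its neighbors as its partner. The partner
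stays fixed until the vertex is switched off. We say that $G$ has \emph{on-line
matching up to $K$ with load $\ell$} if we can play forever so that no right
vertex is the partner of more than $\ell$ vertices at once.

\begin{theorem}[\cite{ffp}, in the form given in~\cite{bz}]\label{th:ffp}
A graph that satisfies Hall's condition up to $K$ has on-line matching up to $K$
with load~$3$.
\end{theorem}

\textbf{Remarks}.
1. Load $\ell$ becomes load $1$ if each right vertex is replaced by $\ell$
copies. This multiplies $\#R$ and $D$ by $\ell$.

2. The strategy behind the theorem searches through sets of left vertices and
spends time $N^{K+O(1)}$ on a request.

3. Short games are easy. Without retractions, a greedy strategy with
$O(\log K)$ layers works~\cite{mrs}. With retractions and at most $T$ requests,
a fast strategy achieves load $O(\log T)$, see~\cite{bz}. The difficulty lies in
long games, where the adversary has time to discard our harmless choices and
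collect the harmful ones.

\medskip
Theorem~\ref{th:ffp} comes from the theory of switching networks. A wide-sense
nonblocking generalized connector joins $N$ inputs to $N$ outputs on demand and
never reroutes an established connection (the definition is in
Sect.~\ref{sec:connectors}). In depth $t$ it needs at least $tN^{1+1/t}$
edges~\cite{py}. Feldman, Friedman and Pippenger came within a logarithmic
factor of this bound using random graphs, and asked for small connectors with an
efficient path-finding algorithm. Wigderson and Zuckerman~\cite{wz} gave
explicit connectors of size $N^{1+1/t+o(1)}$, with the same slow algorithm.

Faster strategies are known under stronger expansion assumptions. A
polynomial-time one appears in~\cite{aggarwal}. Bauwens and Zimand~\cite{bz}
obtained time $O(D\log N)$ and load $O(\log N)$ for graphs with expansion factor
$2D/3+2$. With random graphs this gives connectors with polylogarithmic
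path-finding time. For their explicit connectors, both the time and the ratio of
the size to $N^{1+1/t}$ are $\exp(O((\log\log N)^2))$, because of the parameters
of the available lossless expanders. They observed that both would become
polylogarithmic given a positive answer to the following problem (Open
question~2 in~\cite{bz}).

\begin{quote}
\textbf{(Q)} \emph{Does Hall's condition up to $K$ imply on-line matching up to
$K$ with load $O(\log N)$, where requests and retractions are processed in time
$\poly(D\log N)$ with the help of a data structure?}
\end{quote}
They also left open the weaker version with time $\poly(N)$. We treat both the
question and its intended application.

In Sect.~\ref{sec:repairs} we reduce the infinite game to a static problem,
which we call repairing the graph. If repairs can be computed in time
$\poly(N)$, then there is a strategy as fast as (Q) demands. In particular, the
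answer to (Q) is positive if $\mathrm{P}=\mathrm{NP}$.

In Sect.~\ref{sec:explicit} we show how to repair a suitable explicit graph.
This gives, with no assumptions, explicit connectors of depth $t$ with
$O(tN^{1+1/t}\log^{5+\delta}N)$ edges, for any $\delta>0$, and with
polylogarithmic worst-case path-finding time (Theorem~\ref{th:connector}).

In Sect.~\ref{sec:hard} we prove that the answer to both versions of (Q) is
negative if planted bicliques are hard to detect (Theorem~\ref{th:hard}). The
hypothesis concerns random matrices of density $1/\poly(\log n)$ and time
$n^{O(\log\log n)}$. We do not know how to derive it from the usual planted
clique conjecture, which concerns density $1/2$ and polynomial time.

\section{On-line Matchings and Repairs}\label{sec:repairs}

This section introduces repairs and states the reduction. We first apply the
reduction to the case $\mathrm{P}=\mathrm{NP}$, and then prove it.

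\subsection{Repairs}

Suppose that some right vertices are overloaded and have to be closed. Hall's
condition may fail in the remaining graph, and we want to restore it by removing
a few left vertices.

\begin{definition}
Fix $K\le N$. A \emph{repair} of a set $Y\subset R$ is a set $C\subset L$ such
that $\#C\le K$ and
$$
\#(\Gamma(S)\setminus Y)\ge \#S\qquad
\text{for all } S\subset L\setminus C \text{ with } \#S\le K.
$$
A \emph{repair algorithm} receives a set $Y$ with $\#Y\le K$ and returns a
repair of $Y$. For $Y=\varnothing$ it must return $\varnothing$.
\end{definition}

Repairs play the role of the critical sets in~\cite{ffp}. All our strategies are
deterministic and run on a random access machine whose memory is initially zero.

\begin{theorem}\label{th:reduction}
Assume that $G$ has a repair algorithm that runs in $T_0$ steps, and let
$\lambda=\log(N+\#R+T_0)$. Then $G$ has on-line matching up to $K$ with load
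$O(\lambda)$. In the worst case, a request or a retraction takes $O(D)$
computations of a neighbor and $D\cdot\poly(\lambda)$ other steps. The strategy
needs no preprocessing, and uses $\#R\cdot\poly(\lambda)$ bits besides the
memory of the repair algorithm.
\end{theorem}

\begin{corollary}\label{cor:pnp}
If $\mathrm{P}=\mathrm{NP}$, then the answer to \textup{(Q)} is positive.
\end{corollary}

\begin{proof}
Keeping only $K$ neighbors of each left vertex that has more than $K$ preserves
Hall's condition up to $K$. So we may assume that the graph has size $\poly(N)$.
Replace every right vertex by four copies. Now $\#\Gamma(S)\ge2\#S$ whenever
$\#S\le 2K$.

Given $Y$, start with $C=\varnothing$. While some $S\subset L\setminus C$ of
size at most $K$ has fewer than $\#S$ neighbors outside $Y$, add it to $C$.
Finding $S$ is an NP search problem. At all times $\#\Gamma(C)\le\#Y+\#C$. If
$\#C\le K$ before a step, then $\#C\le2K$ after it, so $2\#C\le\#Y+\#C$ and
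again $\#C\le K$. Thus we have a repair algorithm with $T_0=\poly(N)$. Apply
Theorem~\ref{th:reduction} and merge the copies.
\end{proof}

\subsection{The Strategy}

Requests are served by the layered greedy rule of~\cite{mrs}, adapted to
retractions. As in~\cite{bz}, a slow background computation reserves places for
endangered vertices. There the reservations rely on unique neighbors, and this
is why a large expansion factor is required. We use a delay instead. A vertex
that belongs to the \emph{next} repair either belongs to the current one, and
then has a place already, or does not, and then can still be served as an
ordinary request.

A \emph{tick} consists of one request and everything that happens before the
next request. Let $h$ be the least integer such that
$$
T=2^hK\ge \#R+T_0+K.
$$
Time is divided into \emph{phases} $0,1,2,\ldots$ of $T$ ticks each. For
$j\le h$ we cut every phase into \emph{$j$-periods} of $2^jK$ ticks. For $j>h$ a
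$j$-period is a whole phase. Phase $i$ has a set $Y_i$ of closed right vertices
and a repair $C_i$ of this set. Initially $Y_0=C_0=\varnothing$.

Right vertices store \emph{records}. A record at $y$ consists of an owner (a
left neighbor of $y$), a label $(i,j)$, a deadline, and a flag. Here $i$ is the
phase in which the record was made, and $j$ is called its layer. A record is
\emph{alive} if its flag is up or its deadline has not passed. Dead records are
ignored and never come back to life. All records are made by the following
procedure.

\begin{quote}
$\Serve(x)$, in phase $i$. If $x$ owns a living record, return this record.
Otherwise find the least $j\ge0$ such that some neighbor $y\notin Y_i$ of $x$
stores fewer than five living records with label $(i,j)$. Make and return a
record at $y$ with owner $x$, label $(i,j)$, flag down, and deadline at the end
of the current $j$-period.
\end{quote}

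When $x$ is requested, we call $\Serve(x)$ and raise the flag of the returned
record. The vertex that stores this record becomes the partner of $x$. When $x$
is retracted, we lower the flag. During phase $i$ we also do the following work
in the background.
\begin{itemize}
\item[(a)] Inspect the right vertices, one per tick. Put $y$ into $Y_{i+1}$ if,
when inspected, it stores at least two living records made before phase $i$.
\item[(b)] Compute a repair $C_{i+1}$ of $Y_{i+1}$, one step per tick.
\item[(c)] For each $x\in C_{i+1}$, one per tick, call $\Serve(x)$ and postpone
the deadline of the returned record to the end of phase $i+1$.
\end{itemize}
This work fits into $T$ ticks, and a tick contains at most two calls of
$\Serve$.

\subsection{Proof of Theorem~\ref{th:reduction}}

\begin{lemma}\label{lem:invariant}
Throughout phase $i$ every vertex of $C_i$ owns a living record, and every call
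of $\Serve$ succeeds. Moreover, $\#Y_{i+1}\le K$.
\end{lemma}

\begin{proof}
We use induction on $i$. The first claim is trivial for $i=0$, and for $i>0$ it
follows from step~(c) of the previous phase. So a new record is needed only for
a vertex $x\notin C_i$. Such a vertex has a neighbor outside $Y_i$, and this
neighbor has room in some layer.

A left vertex never owns two living records. A record that is alive at the start
of phase $i$ either has its flag up or is owned by a vertex of $C_i$. Hence
there are at most $2K$ such records. Each vertex of $Y_{i+1}$ stores two of
them.
\end{proof}

\begin{lemma}\label{lem:layers}
Only layers $j<J$ are used, where $J=h+1+\lceil\log K\rceil$.
\end{lemma}

\begin{proof}
Fix a phase $i$. We say that a call \emph{reaches} layer $j$ if it makes a
record in a layer $\ge j$, and \emph{passes} layer $j$ if it reaches layer
$j+1$. A call that passes layer $j$ makes a record that lives at least to the
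end of the current $j$-period. Therefore the calls that pass layer $j$ during
one $j$-period have different arguments, and none of these is in $C_i$.

Take any $s\le K$ of these calls. Their arguments have at least $s$ neighbors
outside $Y_i$. Each of these neighbors stored five living records with label
$(i,j)$ at some moment of the period. Hence
\begin{equation}\label{eq:five}
5s\le\#\{\text{records with label $(i,j)$ alive at some moment of the period}\}.
\end{equation}

We claim that for $j\le h$, in every $j$-period, at most $2K$ calls reach layer
$j$ and fewer than $K$ calls pass it. The first bound implies the second. Indeed,
a record with label $(i,j)$ that is alive at the start of the period has
outlived its original deadline. So its flag is up or its owner is in $C_{i+1}$,
and there are at most $2K$ such records. At most $2K$ more are made during the
period. The right side of~(\ref{eq:five}) is thus at most $4K$, and $s=K$ is
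impossible. The first bound holds for $j=0$, since a $0$-period has $K$ ticks.
For $j+1\le h$ it follows from the second bound for $j$, since a $(j+1)$-period
consists of two $j$-periods. The claim is proven.

Let $a_j$ be the number of calls that reach layer $j$ during the whole phase. We
have shown that $a_{h+1}<K$. For $j>h$ inequality~(\ref{eq:five}) gives
$5a_{j+1}\le a_j$. Hence $a_J=0$.
\end{proof}

Now we bound the load. A right vertex stores at most five living records with a
given label, so at most $5J$ from a given phase. Suppose that $y$ receives a
record in phase $i$. Then $y\notin Y_i$, so at most one of its living records
was made before phase $i-1$. Consequently $y$ never stores more than $10J+1$
living records, and the load is at most $10J+1=O(\lambda)$.

To implement the strategy, give each right vertex $10J+1$ cells for records and
two bits for membership in $Y_i$ and $Y_{i+1}$. A call of $\Serve(x)$ or a
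retraction of $x$ reads only the cells of the neighbors of $x$.

Since the game is infinite, we must also keep the stored numbers short. When we
inspect a vertex in step~(a), we erase its dead records, replace labels of
earlier phases by the mark ``old'', and replace expired deadlines by the mark
``passed''. Then every stored label or deadline that is not a mark refers to the
previous, the current or the next phase. So it is enough to count ticks modulo
$4T$, and a record takes $O(\lambda)$ bits.\qed

\section{Explicit Graphs and Nonblocking Networks}\label{sec:explicit}

A family of graphs with $2^{O(n)}$ vertices is \emph{explicit} if the $i$th
neighbor of a left vertex (for networks, the $i$th successor of a vertex) is
computable in time $\poly(n)$. We state a combinatorial result about explicit
graphs, derive from it the construction of connectors, and then prove it.

\subsection{Explicit Graphs with Fast Matching}

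\textbf{Statement about repairs} (\textbf{R}).
\emph{Fix $\delta>0$. For every $n$ and every power of two $K$ with
$2\le K\le2^n$ there is an explicit graph with left side $\{0,1\}^n$, left
degree $O(n^{2+\delta})$ and $O(Kn^{1+\delta})$ right vertices that has a repair
algorithm running in time $2^{O(n)}$ and space $K\cdot\poly(n)$.}

\medskip
For this graph Theorem~\ref{th:reduction} gives load $O(n)$. Make each of the
$O(n)$ cells of a right vertex a separate copy of this vertex. A living record
stays in its cell, so the load becomes $1$. Rounding $K$ up to a power of two,
we obtain the following result.

\begin{theorem}\label{th:explicit}
Fix $\delta>0$. For all $n$ and $K\le2^n$ there is an explicit graph with left
side $\{0,1\}^n$, left degree $O(n^{3+\delta})$ and $O(Kn^{2+\delta})$ right
vertices that has on-line matching up to $K$ with load~$1$. The strategy
processes each request and retraction in time $\poly(n)$, uses $K\cdot\poly(n)$
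bits of memory, and needs no preprocessing.
\end{theorem}

\subsection{Connectors}\label{sec:connectors}

An \emph{$N$-network} is a directed acyclic graph with $N$ inputs and $N$
outputs. Its depth is the maximal length of a path from an input to an output.
An adversary may ask us to connect an idle output to any input, and we answer
with a path between them. The adversary may also release an output; until then
its path cannot be changed. The paths from one input must form a tree, and the
trees of different inputs must be vertex-disjoint. If we can play forever, the
network is a \emph{wide-sense nonblocking generalized connector}.

\begin{theorem}\label{th:connector}
Fix $\delta>0$. For all $N$ and $2\le t\le\log N$ there is an explicit
wide-sense nonblocking generalized connector with $N$ inputs, $N$ outputs,
depth $t$ and
$$
O\bigl(t\,N^{1+1/t}\log^{5+\delta}N\bigr)
$$
edges. An output is connected or released deterministically, in worst-case time
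$\poly(\log N)$ and without preprocessing.
\end{theorem}

\begin{proof}
We insert the graphs of Theorem~\ref{th:explicit}, with $\delta/2$ in place of
$\delta$, into the construction of~\cite{ffp}. Let $b=\lceil N^{1/t}\rceil$. For
$0\le i<t$ split the outputs into intervals of length $b^{t-i}$, the last one
possibly shorter. Call them \emph{groups of level $i$}. There is one group of
level $0$, and a group contains at most $b$ groups of the next level.

Each group $g$ has its own set $V_g$ of vertices. At level $0$ this is the set
of inputs. For a group $g$ with parent $g'$, let $V_g$ be the right side of the
graph of Theorem~\ref{th:explicit} with $K=\#g$. Identify $V_{g'}$ with a subset
of the left side of this graph, and draw the corresponding edges from $V_{g'}$
to $V_g$. One value $n=O(\log N)$ is large enough for all groups. Finally, for
each group $g$ of level $t-1$ join all vertices of $V_g$ to all outputs in $g$.

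A level has $O(Nn^{2+\delta/2})$ vertices, and each of them has
$O(bn^{3+\delta/2})$ successors. This gives the bound on the size.

Every group of positive level runs its own copy of the matching strategy. To
connect an output $y$ to an input $u_0$, let $g_1\supset\dots\supset g_{t-1}$ be
the groups of positive level that contain $y$. For $i=1,\dots,t-1$ we switch on
$u_{i-1}$ in the game of $g_i$, unless it is on already, and let $u_i$ be its
partner. The path is $u_0,u_1,\dots,u_{t-1},y$. For each vertex that is on in
the game of $g$ we count the outputs of $g$ that use it, and we switch it off
when the counter drops to zero. So at most $\#g$ vertices are on in this game.
The load is $1$, so each used vertex has only one used predecessor. Hence two
paths that meet coincide before the meeting point, as required.
\end{proof}

\subsection{Lossless Expanders}

A \emph{$(K,\eps)$-expander of degree $d$} is a bipartite graph, possibly with
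multiple edges, in which each left vertex has $d$ numbered edges and
$\#\Gamma(S)\ge(1-\eps)d\,\#S$ whenever $\#S\le K$. We use two known
constructions.

\begin{theorem}\label{th:known}
Fix $\eps>0$ and $\alpha>0$. For every $n$ and every power of two $K$ with
$2\le K\le2^n$ there are explicit $(K,\eps)$-expanders with $2^n$ left vertices,
whose degree $d$ is a power of two, such that
\begin{itemize}
\item[\textup{(a)}] $d=O((n\log K)^{1+1/\alpha})$ and $\#R\le d^2K^{1+\alpha}$
\textup{\cite[Theorem~1.3]{guv}};
\item[\textup{(b)}] $d=2^{O(\log^3n)}$ and $\#R=O(Kd)$
\textup{\cite[Theorem~7.3]{crvw}}.
\end{itemize}
\end{theorem}

The degree can be raised to any larger power of two by replacing each right
vertex with several copies. This \emph{padding} preserves the expansion property
and the ratio $\#R/d$.

The first construction has a small degree and the second has a small right side.
For small sets we can have both. From now on $n$ is large enough, and $d_0$ is
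the power of two with $n^{1+\delta}\le d_0<2n^{1+\delta}$.

\begin{lemma}\label{lem:small}
There is a constant $c_0$, a power of two, with the following property. For
every power of two $H$ with $2\le H\le2^{\log^4n}$ there is an explicit
$(H,1/4)$-expander of degree $d_0$ with left side $\{0,1\}^n$ and at most
$c_0Hd_0$ right vertices.
\end{lemma}

\begin{proof}
Take an $(H,1/8)$-expander from part~(a) with $\alpha=2/\delta$. Its degree is
$d_1\le n^{1+\delta/2+o(1)}$, and its right vertices can be written with
$O(\log^4n)$ bits. Compose it with an $(Hd_1,1/8)$-expander from part~(b) on
strings of this length. The latter has degree
$d_2=2^{O((\log\log n)^3)}=n^{o(1)}$. The composition has degree
$d_1d_2\le d_0$ and $O(Hd_1d_2)$ right vertices. It is an $(H,1/4)$-expander
because $(7/8)^2\ge3/4$. Now pad the degree to $d_0$.
\end{proof}

We also need three standard counting facts.

\begin{lemma}\label{lem:counting}
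Consider a $(K,\eps)$-expander of degree $d$, and a set $S$ of left vertices
with $1\le\#S\le K$.
\begin{itemize}
\item[\textup{(i)}] Any $p$ edges that start in $S$ have at least
$p-\eps d\,\#S$ different endpoints.
\item[\textup{(ii)}] Some vertex of $S$ has at least $(1-2\eps)d$ edges that
share their endpoint with no other edge starting in $S$.
\item[\textup{(iii)}] If $Y$ is a set of right vertices and $\#Y\le\eps dK$,
then at most $\#Y/(\eps d)$ left vertices have more than $2\eps d$ edges
into~$Y$.
\end{itemize}
\end{lemma}

\begin{proof}
Claim (i) holds for the set of all $d\,\#S$ edges, and deleting an edge loses at
most one endpoint. For (ii), note that at least
$2\#\Gamma(S)-d\,\#S\ge(1-2\eps)d\,\#S$ right vertices receive exactly one edge
from $S$. For (iii), let $S'$ be a nonempty set of at most $K$ such left
vertices. Then $(1-\eps)d\,\#S'<\#Y+(1-2\eps)d\,\#S'$, that is,
$\#S'<\#Y/(\eps d)\le K$. So there are fewer than $K$ such vertices, and the
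bound applies to the set of all of them.
\end{proof}

\subsection{Proof of the Statement about Repairs}

The graph follows a pattern from the dispersers of Ta-Shma~\cite{tashma}, see
also~\cite{tuz}. A prefix of the string is fed into a graph of large degree, a
second graph chooses the edges to follow, and all prefixes are tried. An
explicit graph of polylogarithmic degree with Hall's condition is also reported
in~\cite{bz}. What we have to show is that our graph can be repaired.

Let $\eps=1/(32c_0)$. Let $B=2^{\Theta(\log^3n)}$ be a power of two that bounds
the degree in Theorem~\ref{th:known}(b) for this $\eps$ and $2^{n+1}$ left
vertices. Put $H=B/(c_0d_0)$. Then
$$
\eps B=Hd_0/32,\qquad H\ge2,\qquad 4H\le2^{\log^4n}.
$$

If $K<4H$, we take the $(K,1/4)$-expander from Lemma~\ref{lem:small}. Given $Y$,
let $C$ consist of the vertices with more than $d_0/2$ edges into $Y$. By
Lemma~\ref{lem:counting}(iii), $\#C\le4K/d_0\le K$. By part~(i), a set $S$ of at
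most $K$ other vertices has at least $(d_0/4)\#S$ neighbors outside $Y$. So $C$
is a repair. In the rest of the proof $K\ge4H$.

\medskip
\textbf{The graph.}
Strings of length at most $n$ are called \emph{nodes}. They form a binary tree
whose leaves are the left vertices of our graph. A leaf is \emph{below} each of
its prefixes, including itself.

Let $F$ be a $(K/H,\eps)$-expander from Theorem~\ref{th:known}(b) whose left
vertices are the nodes, padded to degree $B$. We write $F(v,s)$ for the endpoint
of edge number $s$ of a node $v$, and call the numbers $s$ \emph{ports}.
Redirect the edges of the root to $B$ new right vertices; this preserves
expansion. The right side $R$ has size $O(BK/H)=O(Kd_0)$.

Let $f$ be the $(H,1/4)$-expander from Lemma~\ref{lem:small}. It has at most $B$
right vertices, which we identify with ports. Our graph $G$ joins a leaf $x$ to
all vertices
$$
F(v,s),\qquad\text{where $v$ is a prefix of $x$ and $s$ is an $f$-neighbor of $x$.}
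$$
It is explicit, and its left degree is at most $(n+1)d_0$.

\medskip
\textbf{The repair.}
Let $\#Y\le K$. A node is \emph{bad} if more than $2\eps B$ of its ports lead
into $Y$. Since $\eps B\cdot K/H=Kd_0/32\ge\#Y$, Lemma~\ref{lem:counting}(iii)
shows that there are at most $32K/(Hd_0)$ bad nodes. Let $U$ be the set of all
prefixes of bad nodes. The \emph{frontier} $\Phi$ consists of the nodes outside
$U$ all of whose proper prefixes are in $U$. For large $n$,
$$
\#U\le\frac{32(n+1)K}{Hd_0}\le\frac{K}{4H},\qquad
\#\Phi\le\#U+1\le\frac{K}{2H}.
$$
Every leaf outside $U$ is below exactly one frontier node.

We remove the frontier nodes one at a time. By Lemma~\ref{lem:counting}(ii),
some remaining node $v$ has at least $(1-2\eps)B$ ports whose endpoints are hit
by no other edge of the remaining nodes. Call all such ports \emph{private} for
$v$, and remove $v$. The private ports of all frontier nodes lead to pairwise
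different right vertices.

A port of $v\in\Phi$ is \emph{good} if it is private and leads outside $Y$. The
node $v$ is not bad, so at most $4\eps B=Hd_0/8$ of its ports are not good. A
leaf below $v$ is \emph{exceptional} if more than half of its $f$-edges end in
ports that are not good for $v$. By Lemma~\ref{lem:counting}(iii) for $f$, there
are at most $H/2$ exceptional leaves below $v$.

Let $C$ consist of the leaves that belong to $U$ and of the exceptional leaves.
Then
$$
\#C\le\#U+\#\Phi\cdot H/2\le K.
$$
If $Y=\varnothing$, the frontier consists of the root, all its ports are good,
and $C=\varnothing$. We can find $C$ by exhaustive search over nodes and ports
in time $2^{O(n)}$. It is enough to store $U$, $\Phi$, $C$, a counter for each
right vertex, and the good ports of one node at a time. This takes
$K\cdot\poly(n)$ bits.

\medskip
\textbf{Hall's condition after the repair.}
Let $S$ be a set of at most $K$ leaves outside $C$. We split off \emph{clusters}
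from $S$ as follows. While some node outside $U$ has at least $H$ remaining
elements of $S$ below it, take a longest such node $v$. Remove all these
elements and call them the cluster of $v$. Since $H\ge2$, the node $v$ is not a
leaf. Its children are outside $U$, so each of them has fewer than $H$ remaining
elements below it. Thus a cluster has between $H$ and $2H$ elements. Different
clusters belong to different nodes. Let $g\le K/H$ be the number of clusters,
and let $S'$ be the rest of $S$. Fewer than $H$ elements of $S'$ are below any
frontier node.

\textbf{Case 1}. The clusters contain at least half of $S$, so
$Hg\ge\#S/4$. Any $H$ elements of the cluster of $v$ have at least $3Hd_0/4$
different $f$-neighbors. Since $v$ is not bad, at most $2\eps B=Hd_0/16$ of
these ports of $v$ lead into $Y$. Apply Lemma~\ref{lem:counting}(i) to the other
ones, taken over all $g$ nodes. We get
$$
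\#(\Gamma(S)\setminus Y)\ge
\Bigl(\frac34-\frac1{16}-\frac1{32}\Bigr)Hd_0\,g\ge\frac{d_0}{8}\,\#S.
$$

\textbf{Case 2}. The set $S'$ contains at least half of $S$. Let $S'_v$ be its
part below a frontier node $v$. No element of $S'_v$ is exceptional, so at least
$(d_0/2)\#S'_v$ edges of $f$ go from $S'_v$ to good ports of $v$. By
Lemma~\ref{lem:counting}(i) for $f$, they cover at least $(d_0/4)\#S'_v$
different ports. Good ports of frontier nodes lead to pairwise different
vertices outside $Y$. Summing over $v$, we get
$$
\#(\Gamma(S)\setminus Y)\ge\frac{d_0}{4}\,\#S'\ge\frac{d_0}{8}\,\#S.
$$

In both cases $S$ has at least $\#S$ neighbors outside $Y$. This proves (R), and
with it Theorems~\ref{th:explicit} and~\ref{th:connector}.\qed

\section{On-line Matchings and Planted Bicliques}\label{sec:hard}

In the previous section the tree of prefixes told us where Hall's condition
could break down. Now we describe graphs in which such places are hard to find.
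We state the hypothesis, define the graphs and an adversary, and turn any
efficient strategy against this adversary into a test for planted bicliques.

\subsection{Planted Bicliques}

Consider a $kn\times kn$ matrix whose rows and columns are each divided into $k$
classes of size $n$. This divides the matrix into $m=k^2$ blocks, which we
number $1,\dots,m$. A \emph{transversal} $w$ is a choice of one row and one
column from each class. It determines one cell $w(q)$ in each block $q$.

In the \emph{null distribution} the entries are independent bits, equal to $1$
with probability $1/Q$. In the \emph{planted distribution} we additionally
choose a uniformly random transversal and set its $m$ cells to $1$.

\medskip
\textbf{Planted biclique hypothesis} (\textbf{PB}).
\emph{Let $k,Q\le\poly(\log n)$ be positive integers computable in time
$\poly(n)$. Then no probabilistic algorithm with running time
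$n^{O(\log\log n)}$ distinguishes these two distributions, with error at most
$1/3$ on each of them, for all large~$n$.}

\medskip
Partite versions of the planted clique conjecture, for constant density and
polynomial time, were studied by Brennan and Bresler~\cite{bb}. The best attack
on (PB) that we know is the usual search for an all-one square of side
$O(\log n/\log Q)$. For the values of $Q$ used below it takes time
$n^{\Theta(\log n/\log\log n)}$, far more than (PB) allows.

\begin{theorem}\label{th:hard}
Assume \textup{(PB)}. Then there are no constant $c$ and deterministic algorithm
with the following properties.
\begin{itemize}
\item Given $K$ and a graph with $N$ left vertices that satisfies Hall's
condition up to $K$, the algorithm provides on-line matching up to $K$ with load
at most $c\log N$.
\item The time for preprocessing, and for each request and retraction, is
polynomial in the size of the graph.
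\end{itemize}
This holds even for graphs of left degree $O(\log N)$ with
$K\le\poly(\log N)$.
\end{theorem}

Suppose that such an algorithm exists, with an integer $c\ge1$. For large $n$ put
$$
u=\lceil3\log n\rceil,\quad \ell=cu,\quad r=\ell+1,\quad k=8u\ell r,\quad
m=k^2,\quad K=mr^2,
$$
and let $Q$ be the least power of two with $Q\ge32K^4$. All these numbers are
polylogarithmic in $n$.

\subsection{The Graph of a Colored Matrix}

Let $\chi$ be a coloring of the cells of the matrix with $Q$ colors. Rows and
columns are called \emph{lines}. The left vertices of the graph $G_\chi$ are the
$N=(kn)^2$ cells. On the right there is one vertex for each color, and there are
$u$ \emph{line vertices} for each line. A cell is joined to its color and to the
$2u$ vertices of its two lines. For large $n$ we have $c\log N\le\ell$.

\begin{lemma}\label{lem:hall}
For a uniformly random $\chi$, the graph $G_\chi$ satisfies Hall's condition up
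to $K$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Fix a set of $s$ lines, where $1\le s\le2K$. At most $s^2$ cells have both lines
in this set. List these cells, and call a cell a repeat if its color occurs
earlier in the list. Whatever the earlier colors are, a cell is a repeat with
probability at most $s^2/Q$. So the probability of having $us$ or more repeats
is at most
$$
(s^2)^{us}(s^2/Q)^{us}\le2^{-us}\le(2kn)^{-2s}.
$$
There are at most $(2kn)^s$ sets of $s$ lines. Hence with probability $1-o(1)$
every set of $s$ lines, for $1\le s\le2K$, has fewer than $us$ repeats. Then a
set $S$ of at most $K$ cells that occupies $s$ lines is adjacent to $us$ line
vertices and to at least $\#S-us$ colors.
\end{proof}

On the other hand, the $m$ cells of a transversal are adjacent to only $2ku$
line vertices. If all these cells are on and the load is at most $\ell$, then
\begin{equation}\label{eq:few}
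\text{at most } 2ku\ell=\frac{m}{4r}\text{ of them are matched to line vertices.}
\end{equation}
The others must be matched to their colors. The adversary will try to hide which
of these colors matters.

\subsection{The Adversary}

A \emph{marked transversal} is a pair $(w,p)$ with $p\in\{1,\dots,m\}$. For a
color $y$ that occurs in $\chi$, let $\pi_y$ be the uniform distribution on the
marked transversals with $\chi(w(p))=y$. To sample it, choose a random cell of
color $y$ and then the other $2k-2$ lines. Let $\mu$ be the distribution of the
color of a random cell. If $y$ is drawn from $\mu$ and $(w,p)$ from $\pi_y$,
then $w$ and $p$ are uniform and independent.

The adversary makes and cancels \emph{claims} on cells, and keeps a cell on as
long as there is at least one claim on it. The following procedure $P_j(y)$
leaves behind $j$ claims on cells of color $y$. The procedure $P_0(y)$ does
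nothing. For $j\ge1$ there are four steps.
\begin{enumerate}
\item Draw $(w,p)$ from $\pi_y$.
\item For $q=1,\dots,m$ run $P_{j-1}(\chi(w(q)))$.
\item Claim the cells $w(1),\dots,w(m)$, in this order.
\item Keep the new claim on $w(p)$ and the claims left by the $p$th call in
step~2. Cancel all other claims that remain from steps 2 and 3.
\end{enumerate}
Apart from the claims of its running subcall, $P_j$ holds at most $mj$ claims.
So at most $mr^2=K$ cells are on at any moment of $P_r$. The total number of
claims made by $P_r$ is at most $2m^r=n^{O(\log\log n)}$.

Consider the following experiment. Choose $\chi$ uniformly, draw $y$ from $\mu$,
and run $P_r(y)$ against the algorithm on $G_\chi$. Here and in the modified
experiments below, a run is \emph{aborted} if the algorithm exceeds its time
bound, gives an illegal answer or exceeds load $\ell$, or if we need $\pi_{y'}$
for a color $y'$ that does not occur in $\chi$.

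We single out one \emph{principal} call at each level. The top call is
principal. If the principal call of level $j$ draws $(w_j,p_j)$, then its
$p_j$th subcall is principal too. All principal calls have argument $y$, so we
may draw the pairs $(w_j,p_j)$ in advance, independently, from $\pi_y$. Let
$x_j=w_j(p_j)$. Let $E_j$ be the event that the principal call of level $j$
completes step~3, and that $x_j$ is then matched to a line vertex.

\begin{lemma}\label{lem:spared}
For large $n$ there is a level $j$ such that $\Pr[E_j]\ge1/(2r)$.
\end{lemma}

\begin{proof}
Given $\chi$ and $y$, the cells $x_1,\dots,x_r$ are independent random cells of
color $y$. Two given ones coincide with probability at most $Q/N$, since each
color contributes at most $1/N$. By Lemma~\ref{lem:hall}, with probability
$1-o(1)$ the run is not aborted and all these cells are different. The claim on
$x_j$ made by the principal call of level $j$ is never cancelled, so the partner
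of $x_j$ does not change afterwards. At the end, $r>\ell$ cells of color $y$ are
on. One of them must be matched to a line vertex. Hence
$\sum_j\Pr[E_j]\ge1-o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:hard}}

By~(\ref{eq:few}), an algorithm that knows nothing about $p_j$ would have
$\Pr[E_j]\le1/(4r)$. We use a standard hybrid argument to locate the source of
its knowledge.

Fix $j$ from Lemma~\ref{lem:spared}. For $i>j$ let $\sigma_i$ be the list of the
colors of $w_i(1),\dots,w_i(p_i-1)$. Up to the moment that decides $E_j$, the
experiment can be described as follows.
\begin{quote}
For $i=r,r-1,\dots,j+1$, run $P_{i-1}$ on each color of $\sigma_i$ in turn. Then
run $P_{j-1}$ on the colors of $w_j(1),\dots,w_j(m)$. Then claim these $m$ cells.
\end{quote}
This simulation uses only $\chi$, the lists $\sigma_i$, the transversal $w_j$,
and fresh random bits. The index $p_j$ is needed only afterwards, to check
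whether $E_j$ has happened.

A \emph{blank list} has a uniformly random length in $\{0,\dots,m-1\}$ and
consists of independent uniformly random colors. For $j\le i\le r$ let
$\alpha_i$ be the probability of $E_j$ when $\sigma_{i+1},\dots,\sigma_r$ are
replaced by independent blank lists. Then $\alpha_r\ge1/(2r)$. When all lists
are blank, $p_j$ is uniform and independent of the entire simulation. So
$\alpha_j\le1/(4r)$ by~(\ref{eq:few}). Therefore $j<r$, and for some $i$ with
$j<i\le r$,
\begin{equation}\label{eq:gap}
\alpha_i-\alpha_{i-1}\ge\frac{1}{4r^2}.
\end{equation}

\textbf{The basic test.}
We are given a matrix $X$ of zeros and ones. Choose independent uniformly random
colors $z_1,\dots,z_m$. A cell of block $q$ gets color $z_q$ if its entry in $X$
is $1$, and a uniformly random one of the other $Q-1$ colors otherwise. This
defines $\chi$. Choose $p$ uniformly and put
$$
y=z_p,\qquad\sigma_i=(z_1,\dots,z_{p-1}).
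$$
Draw the marked transversals of levels $j,\dots,i-1$ independently from $\pi_y$,
and use blank lists at the levels above $i$. Run the simulation, and accept if
$E_j$ happens. The test takes time $n^{O(\log\log n)}$.

\textbf{Case 1}. The matrix $X$ has a planted transversal $w$. Then
$\chi(w(q))=z_q$ for all $q$, and the other cells get independent uniform colors.
In other words, $\chi$ is uniform, $w$ is uniform and independent of $\chi$, and
$z_1,\dots,z_m$ are the colors of the cells of $w$. So $y$ has distribution
$\mu$, and $(w,p)$ plays exactly the role of $(w_i,p_i)$. The test accepts with
probability $\alpha_i$.

\textbf{Case 2}. The matrix $X$ has the null distribution. Then $\chi$ is
uniform and independent of $z_1,\dots,z_m$. So $\sigma_i$ is a blank list,
independent of $\chi$ and $y$. This is the experiment that defines
$\alpha_{i-1}$, except that $y$ is uniform instead of being drawn from $\mu$.
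For a random $\chi$, each value of $\mu$ has mean $1/Q$ and variance at most
$1/(QN)$. Hence the expected statistical distance between $\mu$ and the uniform
distribution is at most $\sqrt{Q/N}$. The test accepts with probability at most
$\alpha_{i-1}+\sqrt{Q/N}$.

By~(\ref{eq:gap}), for large $n$ the acceptance probability in the planted case
exceeds that in the null case by at least $1/(5r^2)$.

\medskip
\textbf{Amplification.}
Consider the planted biclique problem with $kr^7$ classes instead of $k$. Along
its diagonal, the input contains $r^7$ independent instances with $k$ classes,
either all null or all planted. We also generate $r^7$ null instances ourselves.
We do not know $i$ and $j$, so we run the basic test for all pairs
$1\le j<i\le r$ on all these instances. We answer ``planted'' if for some pair
the acceptance frequency on the input instances exceeds that on our own
instances by more than $1/(10r^2)$.

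The answer is correct if every frequency differs from its expectation by less
than $1/(20r^2)$. By Hoeffding's inequality this fails with probability
$2^{-\Omega(r^3)}$. The number of classes is still polylogarithmic, and the
running time is $n^{O(\log\log n)}$. This contradicts (PB).\qed

\medskip
\textbf{Remarks}.
1. The theorem remains true if Hall's condition is strengthened to
$\#\Gamma(S)\ge e\,\#S$ for any fixed integer $e$. Take $e$ copies of each right
vertex; merging them again multiplies the load by at most $e$.

2. Instead of (PB) we may assume the same hardness for three-dimensional arrays
of density $1/2$ with a planted all-one transversal cube. This is a
quasipolynomial form of the partite hypergraph conjecture in~\cite{bb}. Indeed,
let $Q=2^a$. Choose one slice from each of the first $a$ classes of the third
coordinate, and take the entrywise product of these slices. In the null case
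every choice gives a null matrix of density $1/Q$. In the planted case the
choice of the planted slices gives a planted matrix. There are
$n^a=n^{O(\log\log n)}$ choices, and the error $2^{-\Omega(r^3)}$ is small
enough to try them all.

\end{document}
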